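\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\bo}{{\mathbf{0}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\field}{{\mathbb K}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\uqg}{{U_q(\mathfrak{g})}}
\newcommand{\wght}{\mathrm{wt}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[The bar involution as a restriction]{The bar involution for quantum symmetric pairs as a restriction}
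\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balagovi\'c and Kolb which determines when a quantum symmetric pair coideal subalgebra $B_{\bc,\bs}$ has a bar involution. The involution is obtained by restricting an explicit antilinear automorphism of the ambient quantum group. We prove both necessity and sufficiency of the condition on $\bc$, for all symmetrizable Kac-Moody algebras.
\end{abstract}

\maketitle

\section{Introduction}
Let $\uqg$ be the quantized enveloping algebra over $\field(q)$ of a symmetrizable Kac-Moody algebra $\gfrak$ with Cartan matrix $(a_{ij})_{i,j\in I}$. The work of G.~Letzter \cite{Let99} and S.~Kolb \cite{Kol14} attaches to each admissible pair $(X,\tau)$ a family of coideal subalgebras $B_{\bc,\bs}$ of $\uqg$. They are generated by a Hopf subalgebra $\cM_XU^0_\Theta$ and by elements
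\begin{align*}
  B_i=F_i+Y_i+s_iK_i^{-1} \qquad \mbox{for $i\in I\setminus X$,}
\end{align*}
where $Y_i$ is a multiple of $T_{w_X}(E_{\tau(i)})K_i^{-1}$ depending on the parameter $c_i$. A bar involution for $B_{\bc,\bs}$ is a $\field$-algebra automorphism which fixes all $B_i$ and agrees with Lusztig's bar involution on $\cM_XU^0_\Theta$. Such maps first occurred, in type $AIII/IV$, in the work of H.~Bao and W.~Wang \cite{BW18a} and of M.~Ehrig and C.~Stroppel \cite{ES18}.

M.~Balagovi\'c and S.~Kolb showed in \cite[Theorem 3.11]{BK15} that a bar involution exists precisely when certain elements $\cZ_i\in\cM_XU^0_\Theta$ satisfy
\begin{align}\label{eq:cond-intro}
  \overline{c_i\cZ_i}=q^{(\alpha_i,\alpha_{\tau(i)})}c_{\tau(i)}\cZ_{\tau(i)}
\end{align}
for all $i\in I\setminus X$ outside the $\tau$-fixed components of type $A_1$. Their proof inspects the lower order terms of the quantum Serre relations for the $B_i$, and for this reason it needs bounds on the $a_{ij}$. Further relations were later calculated in \cite{CLW21}, \cite{dC19}, \cite{KY21}.

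Two proofs of the existence statement avoid explicit relations. Kolb \cite{Kol22} derives it from the quasi $K$-matrix as constructed by A.~Appel and B.~Vlaar \cite{AV22}. This construction is recursive and depends on \cite[Conjecture 2.7]{BK15}, which was proved in \cite{BW21} by means of canonical bases. More recently, Kolb and M.~Yakimov \cite{KY26} eliminated the quasi $K$-matrix. They realize $B_{\bc,\bo}$ as a star product on a quantum horospherical subalgebra, use a Heisenberg double to show that this product is short, and determine right multiplication by generators inductively. This yields an antiautomorphism of $B_{\bc,\bo}$, and the bar involution follows.

In this paper we show that the bar involution can be written down on all of $\uqg$. Consider first the case $X=\emptyset$, $\tau=\id$, and $B_i=F_i+q_i^{-1}E_iK_i^{-1}$. The $\field$-algebra automorphism of $\uqg$ given by
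\begin{align*}
  q\mapsto q^{-1},\qquad K_i\mapsto K_i,\qquad F_i\mapsto q_i^{-1}E_iK_i^{-1},\qquad E_i\mapsto q_i^{-1}F_iK_i
\end{align*}
exchanges the two summands of $B_i$, so its restriction is the bar involution. For arbitrary $(X,\tau)$ and $\bc$, Formula \eqref{eq:Psi-def} defines a $\field$-algebra automorphism $\Psi$ of $\uqg$ which agrees with Lusztig's bar involution on $\cM_XU^0_\Theta$ and satisfies
\begin{align*}
  \Psi(F_i)=Y_i,\qquad \Psi(Y_i)=\lambda_iF_i\qquad\mbox{for all $i\in I\setminus X$}
\end{align*}
with nonzero scalars $\lambda_i$. Applying $\Psi$ to one commutator shows that \eqref{eq:cond-intro} is the equation $\lambda_i=1$. For $\bs=\bo$ this proves existence from basic properties of $\uqg$ alone. To pass to general $\bs$ and to prove necessity we also use two qualitative facts about $B_{\bc,\bs}$ from \cite{Kol14}, stated in Subsection \ref{sec:relations}. Neither involves a bar involution or a formula for lower order terms. The outcome is Theorem \ref{thm:main}, which is \cite[Theorem 3.11]{BK15} without the bounds on the $a_{ij}$. No result of \cite{BK15} enters the proof, and \cite[Conjecture 2.7]{BK15} is recovered as a by-product.

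The ingredients of $\Psi$ are known. Up to conventions, $\Psi$ is the composite of Lusztig's bar involution with Appel and Vlaar's variant of the quantum involution of \cite[Definition 4.3]{Kol14}, see \cite{AV22} and the map $\phi_q$ in \cite[Section 3]{AV24}. The exchange of the two summands of a generator also underlies the antiautomorphisms of coideal subalgebras found by Bao and Wang \cite[Proposition 4.6]{BW18b} and by H.~Watanabe \cite[Section 2.6]{Wat21}, and an antilinear antiautomorphism of $\uqg$ preserving the coideal subalgebra is used in \cite[Proposition 3.13]{BW21} and \cite{KY26}. Our contribution is the observation that a map of this kind produces the bar involution itself, together with Condition \eqref{eq:cond-intro}. We are not aware of an earlier statement of this fact.

Section \ref{sec:Psi} concerns only $\uqg$ and contains the construction of $\Psi$. In Section \ref{sec:QSP} we recall the algebras $B_{\bc,\bs}$, prove the main theorem, and make the condition on $\bc$ explicit. The one calculation needed for necessity is deferred to Subsection \ref{sec:proof-rigid}.

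\section{Braid group action and an antilinear automorphism}\label{sec:Psi}
After fixing notation we construct the automorphism $\Psi$ in Proposition \ref{prop:Psi}. In Proposition \ref{prop:Z} we relate it to the two sides of \eqref{eq:cond-intro}.

\subsection{Preliminaries}
Let $\field$ be an algebraically closed field of characteristic $0$. Let $I$ be a finite set and $(a_{ij})_{i,j\in I}$ a generalized Cartan matrix, symmetrized by positive integers $\epsilon_i$. The root lattice $Q=\bigoplus_{i}\Z\alpha_i$ carries the symmetric form $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$. We denote its positive cone by $Q^+$ and write $\alpha\le\beta$ if $\beta-\alpha\in Q^+$. The simple reflections in the Weyl group $W$ are denoted by $\sigma_i$.

Let $U=\uqg$ be the $\field(q)$-algebra with generators $E_i,F_i,K_i^{\pm1}$ for $i\in I$ and the relations of \cite[3.1.1]{Lus94}, where $K_i$ stands for Lusztig's $\tilde K_i$. Put $q_i=q^{\epsilon_i}$, and $K_\beta=\prod_iK_i^{n_i}$ for $\beta=\sum_in_i\alpha_i$. The algebra $U=\bigoplus_{\beta\in Q}U_\beta$ is graded, with $E_i$, $F_i$, $K_i$ of weight $\alpha_i$, $-\alpha_i$, $0$, and $K_\alpha u=q^{(\alpha,\beta)}uK_\alpha$ for $u\in U_\beta$. The subalgebras $U^+$ and $U^-$ generated by the $E_i$ and by the $F_i$ give a triangular decomposition
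\begin{align}\label{eq:triang}
  U=\bigoplus_{\alpha,\beta\in Q^+,\ \kappa\in Q}U^-_{-\alpha}U^+_\beta K_\kappa,\qquad U^-_{-\alpha}U^+_\beta K_\kappa\cong U^-_{-\alpha}\otimes U^+_\beta.
\end{align}
The defining relations of $U^-$ are $F_{ij}(F_i,F_j)=0$ for $i\neq j$, where
\begin{align*}
  F_{ij}(x,y)=\sum_{n=0}^{m}(-1)^n\qbin{m}{n}_{q_i}x^{m-n}yx^n,\qquad m=1-a_{ij}.
\end{align*}
Lusztig's bar involution $u\mapsto\overline u$ is the $\field$-algebra automorphism of $U$ which fixes all $E_i,F_i$ and inverts $q$ and all $K_i$. An additive map $g$ is called antilinear if $g(au)=\overline a\,g(u)$ for all $a\in\field(q)$.

The skew derivations $r_k,\,{}_kr:U^+_\beta\to U^+_{\beta-\alpha_k}$ are characterized by
\begin{align}\label{eq:xF}
  xF_k-F_kx=\frac{r_k(x)K_k-K_k^{-1}\,{}_kr(x)}{q_k-q_k^{-1}}\qquad\mbox{for $x\in U^+$,}
\end{align}
see \cite[3.1.6]{Lus94}. Let $T_i=T''_{i,1}$ be Lusztig's automorphism of $U$, with inverse $T'_{i,-1}$ \cite[37.1]{Lus94}. For $w\in W$ the product $T_w$ along a reduced expression is well defined, and $T_w(U_\beta)=U_{w(\beta)}$ and $T_w(K_\beta)=K_{w(\beta)}$. We use the following standard facts.
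\begin{enumerate}
  \item[(L1)] If $w(\alpha_i)\in Q^+$ then $T_w(E_i)\in U^+$ \cite[40.1.2]{Lus94}.
  \item[(L2)] If $x\in U^+$ and $T_k^{-1}(x)\in U^+$ then $r_k(x)=0$ \cite[38.1.6]{Lus94}.
  \item[(L3)] If $x\in U^+_\beta$ with $\beta\neq0$ and $r_k(x)=0$ for all $k\in I$, then $x=0$ \cite[1.2.15]{Lus94}.
\end{enumerate}

\subsection{Admissible pairs}
For $X\subseteq I$ of finite type let $Q_X=\sum_{j\in X}\Z\alpha_j$. Let $w_X$ be the longest element of the corresponding parabolic subgroup, and let $2\rho_X$ and $2\rho_X^\vee$ be the sums of the corresponding positive roots and coroots. An admissible pair $(X,\tau)$ consists of such a subset and a diagram automorphism $\tau$ with $\tau^2=\id$ and $\tau(X)=X$ such that
\begin{enumerate}
  \item $w_X(\alpha_j)=-\alpha_{\tau(j)}$ for all $j\in X$,
  \item $\alpha_i(\rho_X^\vee)\in\Z$ for all $i\in I\setminus X$ with $\tau(i)=i$.
\end{enumerate}
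We fix an admissible pair. As always in this theory it is understood that $\epsilon_{\tau(i)}=\epsilon_i$, so that $\tau$ acts on $U$ by permuting the generators.

Since $\tau$ commutes with $w_X$, the map $\Theta=-w_X\tau$ is an involutive isometry of $Q$. Hence the bilinear form $(\alpha,\Theta(\beta))$ is symmetric. The fixed lattice $Q^\Theta$ contains $Q_X$ as well as $\alpha_i+\Theta(\alpha_i)\in\alpha_i-\alpha_{\tau(i)}+Q_X$. Therefore
\begin{align}\label{eq:QTheta}
  \alpha_i-\alpha_{\tau(i)}\in Q^\Theta\qquad\mbox{for all $i\in I$.}
\end{align}
Let $\cM_X$ be the subalgebra generated by $E_j,F_j,K_j^{\pm1}$ for $j\in X$, let $\cM_X^+=\cM_X\cap U^+$, and let $U^0_\Theta$ be the span of the $K_\beta$ with $\beta\in Q^\Theta$. We abbreviate $\cH=\cM_XU^0_\Theta$. On $\cM_X$ one has the well-known formulas
\begin{align}\label{eq:TwX}
  T_{w_X}(E_{\tau(j)})=-F_jK_j,\qquad T_{w_X}(F_{\tau(j)})=-K_j^{-1}E_j\qquad\mbox{for $j\in X$,}
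\end{align}
which follow from \cite[Proposition 8.20]{Jan96}, see \cite[Lemma 3.4]{Kol14}.

\subsection{The automorphism $\Psi$}
Let $\omega$ be the $\field(q)$-algebra automorphism of $U$ which exchanges $E_i$ with $F_i$ and inverts $K_i$. The involutions $\tau$, $\omega$, and $u\mapsto\overline u$ commute. Define antilinear automorphisms $\eta$ and $\phi$ of $U$ by
\begin{align*}
  \eta(u)=\tau\omega(\overline u),\qquad \phi=T_{w_X}\circ\eta.
\end{align*}
For all $i\in I$ and $\beta\in Q$ we then have
\begin{equation}\label{eq:phi}
\begin{aligned}
  \phi(F_i)&=T_{w_X}(E_{\tau(i)}),&\qquad \phi(K_\beta)&=K_{-\Theta(\beta)},\\
  \phi(E_i)&=T_{w_X}(F_{\tau(i)}),& \phi(U_\beta)&=U_{\Theta(\beta)}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:phi}
  One has $\phi^2=\id$.
\end{lem}
\begin{proof}
  By \cite[37.2.4]{Lus94}, conjugation by the bar involution takes $T''_{i,1}$ to $T''_{i,-1}$, and conjugation by $\omega$ takes $T''_{i,-1}$ to $T'_{i,-1}$. Hence $\eta T_i\eta=T_{\tau(i)}^{-1}$. If we reverse a reduced expression of $w_X$ and apply $\tau$, then we obtain another reduced expression of $w_X$. Thus $\eta T_{w_X}\eta=T_{w_X}^{-1}$.
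\end{proof}

Fix scalars $\gamma_i\in\field(q)^\times$ for $i\in I\setminus X$, put $\gamma_j=-1$ for $j\in X$, and define
\begin{align}\label{eq:Y-def}
  Y_i=\gamma_iT_{w_X}(E_{\tau(i)})K_i^{-1}=\gamma_i\phi(F_i)K_i^{-1}\qquad\mbox{for $i\in I\setminus X$.}
\end{align}
We want to modify $\phi$ so that it sends $F_i$ to $Y_i$. For $\beta=-\sum_kn_k\alpha_k\in Q$ set
\begin{align}\label{eq:xi-def}
  \xi(\beta)=q^{e(\beta)}\prod_{k\in I}\gamma_k^{n_k},\qquad
  e(\beta)=\frac12\Big((\beta,\Theta(\beta))-\sum_{k\in I}n_k(\alpha_k,\Theta(\alpha_k))\Big).
\end{align}
The symmetry of the form $(\alpha,\Theta(\beta))$ shows that $e(\beta)$ is an integer and that
\begin{align}\label{eq:xi}
  \xi(-\alpha_k)=\gamma_k,\qquad \xi(\alpha+\beta)=q^{(\alpha,\Theta(\beta))}\xi(\alpha)\xi(\beta).
\end{align}
Now define an antilinear map $\Psi:U\to U$ by
\begin{align}\label{eq:Psi-def}
  \Psi(u)=\xi(\beta)\,\phi(u)\,K_\beta\qquad\mbox{for all $u\in U_\beta$.}
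\end{align}

\begin{prop}\label{prop:Psi}
  The map $\Psi$ is a $\field$-algebra automorphism of $U$ with the following properties.
  \begin{enumerate}
    \item $\Psi(h)=\overline h$ for all $h\in\cH$.
    \item $\Psi(F_i)=Y_i$ and $\Psi(Y_i)=\lambda_iF_i$ for all $i\in I\setminus X$, where $\lambda_i=\overline{\gamma_i}\,\xi(-\Theta(\alpha_i))$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The map $\Psi$ sends $U_\beta$ bijectively onto $U_{\Theta(\beta)}$. For $u\in U_\alpha$ and $u'\in U_\beta$ Equation \eqref{eq:xi} gives
  \begin{align*}
    \Psi(u)\Psi(u')=\xi(\alpha)\xi(\beta)q^{(\alpha,\Theta(\beta))}\phi(uu')K_{\alpha+\beta}=\Psi(uu').
  \end{align*}
  Hence $\Psi$ is an automorphism.

  We check (1) on generators. For $\beta\in Q^\Theta$ we have $\Psi(K_\beta)=\phi(K_\beta)=K_{-\beta}$. For $j\in X$ we have $\xi(-\alpha_j)=-1$ and $\xi(\alpha_j)=-q_j^2$, so \eqref{eq:TwX} and \eqref{eq:phi} give
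  \begin{align*}
    \Psi(F_j)=F_jK_jK_j^{-1}=F_j,\qquad\Psi(E_j)=q_j^2K_j^{-1}E_jK_j=E_j.
  \end{align*}
  In (2), the relation $\Psi(F_i)=Y_i$ holds by construction. The element $Y_i$ has weight $-\Theta(\alpha_i)$, and $\phi(Y_i)=\overline{\gamma_i}F_iK_{\Theta(\alpha_i)}$ by Lemma \ref{lem:phi}. Hence $\Psi(Y_i)=\lambda_iF_i$.
\end{proof}

\subsection{Skew derivations and the scalars $\lambda_i$}
For $i\in I\setminus X$ we have $T_{w_X}(E_{\tau(i)})\in U^+$ by (L1), so we may define
\begin{align}\label{eq:Z-def}
  Z_i=\gamma_i\,r_{\tau(i)}\big(T_{w_X}(E_{\tau(i)})\big)K_{\tau(i)}K_i^{-1}.
\end{align}
This element has weight $\mu_i=w_X(\alpha_{\tau(i)})-\alpha_{\tau(i)}\in Q_X$. By \eqref{eq:QTheta} it belongs to $\cH$.

\begin{prop}\label{prop:Z}
  For all $i\in I\setminus X$ one has $Z_i\neq0$ and
  \begin{align}\label{eq:Zbar}
    \overline{Z_i}=\lambda_i\,q^{(\alpha_i,\alpha_{\tau(i)})}Z_{\tau(i)}.
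  \end{align}
\end{prop}
\begin{proof}
  Put $j=\tau(i)$ and $x=T_{w_X}(E_j)$. For $k\in X$ the element $T_k^{-1}(x)=T_{\sigma_kw_X}(E_j)$ lies in $U^+$ by (L1), so $r_k(x)=0$ by (L2). For $k\notin X\cup\{j\}$ we have $r_k(x)=0$ for weight reasons. Now (L3) gives $r_j(x)\neq0$, that is $Z_i\neq0$.

  Put $p=q^{(\alpha_i,\alpha_j)}$ and $N=\cM_XK_i^{-1}K_j^{-1}$. By \eqref{eq:xF} the element
  \begin{align*}
    A_i=(q_i-q_i^{-1})(p^{-1}Y_iF_j-F_jY_i)=\gamma_i(q_i-q_i^{-1})(xF_j-F_jx)K_i^{-1}
  \end{align*}
  lies in $Z_i+N$. Exchanging $i$ and $j$ gives an element $A_j\in Z_j+N$. Proposition \ref{prop:Psi}.(2) yields
  \begin{align*}
    \Psi(A_i)=(q_i^{-1}-q_i)\lambda_i(pF_iY_j-Y_jF_i)=\lambda_ipA_j.
  \end{align*}
  As $\Theta(\alpha_i+\alpha_j)\in-\alpha_i-\alpha_j+Q_X$, we have $\Psi(N)=N$ and $\alpha_i+\alpha_j\notin Q^\Theta$. The first property and Proposition \ref{prop:Psi}.(1) give $\overline{Z_i}-\lambda_ipZ_j\in\cH\cap N$. The second property and \eqref{eq:triang} give $\cH\cap N=0$.
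\end{proof}

\section{The bar involution for $B_{\bc,\bs}$}\label{sec:QSP}
We now choose the scalars $\gamma_i$ so that $Y_i$ becomes a summand of the generator $B_i$. The existence of the bar involution can then be read off from Propositions \ref{prop:Psi} and \ref{prop:Z}.

\subsection{Quantum symmetric pairs}
We follow the conventions of \cite{BK15}. Fix a total order on $I$ and a square root of $-1$ in $\field$. For $i\in I\setminus X$ put $s(i)=1$ if $\tau(i)=i$. Otherwise put $s(i)=(\pm\sqrt{-1})^{\alpha_i(2\rho_X^\vee)}$, with the plus sign exactly when $\tau(i)>i$. Let $I_{ns}$ be the set of all $i\in I\setminus X$ with $\tau(i)=i$ and $a_{ij}=0$ for all $j\in X$. The parameters $\bc=(c_i)$ and $\bs=(s_i)$ range over the sets
\begin{align*}
  \cC&=\{\bc\in(\field(q)^\times)^{I\setminus X}\,|\,c_i=c_{\tau(i)}\mbox{ whenever }(\alpha_i,\Theta(\alpha_i))=0\},\\
  \cS&=\{\bs\in\field(q)^{I\setminus X}\,|\,s_i=0\mbox{ unless $i\in I_{ns}$ and $a_{ji}$ is even for all $j\in I_{ns}$}\}.
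\end{align*}
From now on we apply Section \ref{sec:Psi} with
\begin{align*}
  \gamma_i=-c_i\,s(\tau(i))\qquad\mbox{for $i\in I\setminus X$.}
\end{align*}
Then $B_{\bc,\bs}$ is by definition the subalgebra of $U$ generated by $\cH$ and the elements
\begin{align*}
  B_i=F_i+Y_i+s_iK_i^{-1}\qquad\mbox{for $i\in I\setminus X$.}
\end{align*}
The elements in Condition \eqref{eq:cond-intro} are
\begin{align*}
  \cZ_i=-s(\tau(i))\,r_{\tau(i)}\big(T_{w_X}(E_{\tau(i)})\big)K_{\tau(i)}K_i^{-1},\qquad\mbox{so that}\quad c_i\cZ_i=Z_i.
\end{align*}
We call $i\in I\setminus X$ \emph{isolated} if $\tau(i)=i$ and $a_{ij}=0$ for all $j\in I\setminus\{i\}$.

\subsection{Relations and parameters}\label{sec:relations}
Put $B_j=F_j$ for $j\in X$. For a sequence $J=(j_1,\dots,j_n)$ in $I$ let $B_J=B_{j_1}\cdots B_{j_n}$ and $\wght(J)=\alpha_{j_1}+\dots+\alpha_{j_n}$. By \cite[Theorem 7.1]{Kol14} the algebra $B_{\bc,\bs}$ has a presentation which does not depend on $\bs$ and in which the quantum Serre relations hold up to lower order terms. We need only the following two consequences, valid for all $\bc\in\cC$ and $\bs\in\cS$.
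\begin{enumerate}
  \item[(K1)] There is an algebra isomorphism $B_{\bc,\bo}\to B_{\bc,\bs}$ which is the identity on $\cH$ and sends each generator $B_i$ to the generator of the same name.
  \item[(K2)] For $i\neq j$ in $I$ and $\nu=(1-a_{ij})\alpha_i+\alpha_j$ there exist $h_J\in\cM_X^+U^0_\Theta$ such that
  \begin{align}\label{eq:Serre}
    F_{ij}(B_i,B_j)=\sum_{\wght(J)<\nu}h_JB_J.
  \end{align}
\end{enumerate}
In contrast to $\bs$, the parameters $\bc$ are detected by the relations. This is the content of the next proposition, which is proved in Subsection \ref{sec:proof-rigid} and is used only for necessity.

\begin{prop}\label{prop:rigid}
  Let $f:B_{\bc,\bo}\to U$ be a $\field(q)$-algebra homomorphism which is the identity on $\cH$. Assume that $f(B_k)=F_k+t_kY_k$ with $t_k\in\field(q)$ for all $k\in I\setminus X$. Then $t_i=1$ for every $i\in I\setminus X$ which is not isolated.
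\end{prop}

\subsection{Existence of the bar involution}
The main theorem holds for every symmetrizable Cartan matrix and every admissible pair.

\begin{thm}\label{thm:main}
  For $\bc\in\cC$ and $\bs\in\cS$ the following are equivalent.
  \begin{enumerate}
    \item The algebra $B_{\bc,\bs}$ has a $\field$-algebra automorphism $\psi$ such that $\psi(h)=\overline h$ for all $h\in\cM_XU^0_\Theta$ and $\psi(B_i)=B_i$ for all $i\in I\setminus X$.
    \item Every $i\in I\setminus X$ which is not isolated satisfies
    \begin{align}\label{eq:cond}
      \overline{c_i\cZ_i}=q^{(\alpha_i,\alpha_{\tau(i)})}c_{\tau(i)}\cZ_{\tau(i)}.
    \end{align}
  \end{enumerate}
\end{thm}
\begin{proof}
  By (K1) we may assume that $\bs=\bo$, so that $B_i=F_i+Y_i$. By Proposition \ref{prop:Z}, Equation \eqref{eq:cond} is equivalent to $\lambda_i=1$.

  Assume (2). Let $B'$ be the subalgebra generated by $\cH$ and all $B_i$ with $i$ not isolated. By Proposition \ref{prop:Psi} the map $\Psi$ fixes these $B_i$ and restricts to the bar involution on $\cH$. Hence it restricts to an automorphism of $B'$. If there are no isolated nodes then this proves (1).

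  In general, each isolated node $i$ splits off a tensor factor $U_{q_i}(\mathfrak{sl}_2)$ of $U$ which contains $B_i$. The powers $B_i^n$ are linearly independent, as their lowest weight components are $F_i^n$. The complementary factor contains $B'$, because $\Theta$ negates the coefficient of $\alpha_i$ and so this coefficient vanishes on $Q^\Theta$. Thus $B_{\bc,\bo}$ is a polynomial ring over $B'$ in the central variables $B_i$ for $i$ isolated. Applying $\Psi$ to coefficients defines $\psi$.

  Assume (1). Then $f=\Psi^{-1}\circ\psi:B_{\bc,\bo}\to U$ is a homomorphism which is the identity on $\cH$, and in particular it is $\field(q)$-linear. By Proposition \ref{prop:Psi}.(2) we have
  \begin{align*}
    f(B_k)=\Psi^{-1}(Y_k)+\Psi^{-1}(F_k)=F_k+\overline{\lambda_k}^{\,-1}Y_k\qquad\mbox{for all $k\in I\setminus X$.}
  \end{align*}
  Proposition \ref{prop:rigid} now shows that $\lambda_i=1$ whenever $i$ is not isolated.
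\end{proof}

\begin{rema}
  Suppose that \eqref{eq:cond} holds for all $i\in I\setminus X$. If $s_i\neq0$ then $\Theta(\alpha_i)=-\alpha_i$, so $\Psi$ fixes $K_i^{-1}$. Hence $\Psi(B_i)=F_i+Y_i+\overline{s_i}K_i^{-1}$. For bar invariant $\bs$ the map $\psi$ is therefore the restriction of $\Psi$ to $B_{\bc,\bs}$, and its existence requires neither (K1) nor (K2).
\end{rema}

The value of $\lambda_i$ played no role in the proof. Evaluating it turns \eqref{eq:cond} into the familiar condition on the parameters.

\begin{cor}\label{cor:explicit}
  Let $i\in I\setminus X$. Equation \eqref{eq:cond} is equivalent to
  \begin{align*}
    c_{\tau(i)}=q^{(\alpha_i,\Theta(\alpha_i)-2\rho_X)}\,\overline{c_i}.
  \end{align*}
  Moreover, one always has $\overline{\cZ_i}=q^{(\alpha_i,\,\alpha_i-w_X(\alpha_i)-2\rho_X)}\cZ_{\tau(i)}$.
\end{cor}
\begin{proof}
  We have $-\Theta(\alpha_i)=\alpha_{\tau(i)}+\mu_i$ with $\mu_i\in Q_X$. Since $\alpha_k(\rho_X^\vee)=1$ and $(\alpha_k,2\rho_X)=(\alpha_k,\alpha_k)$ for $k\in X$, Formula \eqref{eq:xi-def} gives
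  \begin{align*}
    \xi(-\Theta(\alpha_i))=(-1)^{\mu_i(\rho_X^\vee)}q^{(\alpha_i,\Theta(\alpha_i))+(\mu_i,\rho_X)}\gamma_{\tau(i)}^{-1}.
  \end{align*}
  The elements $\rho_X$ and $\rho_X^\vee$ are fixed by $\tau$ and negated by $w_X$. Hence $(\mu_i,\rho_X)=-(\alpha_i,2\rho_X)$ and $\mu_i(\rho_X^\vee)=-\alpha_i(2\rho_X^\vee)$. We also have $s(\tau(i))=(-1)^{\alpha_i(2\rho_X^\vee)}s(i)$, by admissibility if $\tau(i)=i$ and by definition otherwise. It follows that
  \begin{align*}
    \lambda_i=q^{(\alpha_i,\Theta(\alpha_i)-2\rho_X)}\,\overline{c_i}\,c_{\tau(i)}^{-1},
  \end{align*}
  which proves the first claim. For the second, insert this value into \eqref{eq:Zbar} and note that $\alpha_{\tau(i)}+\Theta(\alpha_i)=\alpha_i-w_X(\alpha_i)$ by \eqref{eq:QTheta}.
\end{proof}

\begin{rema}
  In \cite[Proposition 3.5]{BK15} the formula for $\overline{\cZ_i}$ appears with an undetermined sign $\nu_i$. Corollary \ref{cor:explicit} shows that $\nu_i=1$. This is \cite[Conjecture 2.7]{BK15}, first proved in \cite[Theorem 4.1]{BW21} and proved again in \cite{KY26}.
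\end{rema}

\subsection{Proof of Proposition \ref{prop:rigid}}\label{sec:proof-rigid}
We apply $f-\id$ to a relation \eqref{eq:Serre} and look at a component to which the unknown coefficients $h_J$ cannot contribute.

Let $i\in I\setminus X$ be a node which is not isolated. If $\tau(i)\neq i$ put $j=\tau(i)$. If $\tau(i)=i$ choose $j\in I\setminus\{i\}$ with $a_{ij}\neq0$. Set $m=1-a_{ij}$ and $\nu=m\alpha_i+\alpha_j$, and write $v=q_i$. For $k\in I\setminus X$, replacing a letter $F_k$ by $Y_k$ in a word raises its weight by $\delta_k=\alpha_k-\Theta(\alpha_k)\ge\alpha_k$. Let $\pi$ be the projection onto the summand
\begin{align*}
  U^-_{-(\nu-\alpha_i-\alpha_{\tau(i)})}\,U^+_{\mu_i}\,K_{\tau(i)}K_i^{-1}
\end{align*}
of \eqref{eq:triang}. This summand has weight $-\nu+\delta_i$.

Let $\wght(J)\le\nu$ and let $h\in\cM_X^+U^0_\Theta$ have weight $\beta\in Q^+$. The element $(f-\id)(hB_J)$ is a linear combination of terms $hM$, where the word $M$ is obtained from $F_{j_1}\cdots F_{j_n}$ by replacing at least one letter $F_k$, with $k\in\{i,j\}\setminus X$, by $Y_k$. If $\pi(hM)\neq0$ then a comparison of weights gives
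\begin{align}\label{eq:weights}
  \delta_i=(\nu-\wght(J))+\beta+\sum\delta_k,
\end{align}
where the sum runs over the replaced letters. If $\tau(i)=i$ then $\delta_i\in2\alpha_i+Q_X$, so \eqref{eq:weights} rules out a letter $Y_j$. If $\tau(i)=j$ then $\delta_j=\delta_i$ by \eqref{eq:QTheta}. In both cases \eqref{eq:weights} implies that $\wght(J)=\nu$ and that exactly one letter is replaced. For $\tau(i)=j$ this letter cannot be $F_j$ either, because \eqref{eq:xF} shows that $F_i^{m-n}Y_jF_i^n$ lies in $\sum_{l\in\Z}U^-U^+K_j^{-1}K_i^{l}$, on which $\pi$ vanishes. Applying $\pi\circ(f-\id)$ to \eqref{eq:Serre} we therefore obtain
\begin{align}\label{eq:tD}
  (t_i-1)\,\pi(D)=0,
\end{align}
where $D$ is the coefficient of $z$ in the polynomial $F_{ij}(F_i+zY_i,F_j)\in U[z]$. It remains to show that $\pi(D)\neq0$.

Consider a word $uY_iF_{k_1}\cdots F_{k_r}$ occurring in $D$, and use \eqref{eq:xF} to move $Y_i$ to the right. At each letter $F_k$ the moving factor either passes, picking up a power of $q$ from its $K$-part, or deletes the letter and loses the weight $\alpha_k$. As $Y_i\in U^+_{\mu_i+\alpha_{\tau(i)}}K_i^{-1}$, a term survives $\pi$ only if exactly one letter is deleted, this letter is $F_{\tau(i)}$, and the first summand in \eqref{eq:xF} is used. Hence
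\begin{gather*}
  \pi(uY_iF_{k_1}\cdots F_{k_r})=\sum_{b:\,k_b=\tau(i)}q^{d_b}\,uF_{k_1}\cdots F_{k_{b-1}}F_{k_{b+1}}\cdots F_{k_r}\,Z,\\
  d_b=\sum_{a<b}(\alpha_i,\alpha_{k_a})+\sum_{a>b}(\alpha_i-\alpha_{\tau(i)},\alpha_{k_a}),\qquad
  Z=\frac{q^{(\alpha_i,\alpha_{\tau(i)})}}{v-v^{-1}}Z_i.
\end{gather*}
Thus $\pi(D)=yZ$ for an explicit element $y\in U^-$. Since $Z\neq0$ by Proposition \ref{prop:Z}, it suffices by \eqref{eq:triang} to show that $y\neq0$. Recall that the lowest power of $v$ in $\qbin{m}{n}_v$ is $v^{-n(m-n)}$.

\smallskip
\noindent{\bf Case 1:} $\tau(i)=j$. Here $q^{(\alpha_i-\alpha_j,\alpha_i)}=v^{m+1}$, and so
\begin{align*}
  y=\Bigg(\sum_{n=0}^{m-1}\ \sum_{l=0}^{m-n-1}(-1)^n\qbin{m}{n}_v v^{2l+(m+1)n}\Bigg)F_i^{m-1},
\end{align*}
where $l$ counts the letters between $Y_i$ and $F_j$. The lowest power in the summand for $(n,l)$ is $v^{2l+n(n+1)}$. The bracket therefore has constant term $1$, and $y\neq0$.

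\smallskip
\noindent{\bf Case 2:} $\tau(i)=i$. Here $m\ge2$, and $y$ is a combination of the words $F_i^{m-2-n}F_jF_i^n$. These are linearly independent, because a quantum Serre relation in $F_i$ and $F_j$ involves either $m$ letters $F_i$ or at least two letters $F_j$. Only the terms $n=0,1,2$ of $F_{ij}$ contribute to the coefficient of $F_i^{m-2}F_j$ in $y$, which equals
\begin{align*}
  \sum_{1\le a<b\le m}v^{2(b-a-1)}\;-\;\qbin{m}{1}_v v^{1-m}\sum_{l=0}^{m-2}v^{2l}\;+\;\qbin{m}{2}_v.
\end{align*}
The lowest powers in the three summands are $v^0$, $v^{2-2m}$, and $v^{4-2m}$. The power $v^{2-2m}$ cannot cancel, so again $y\neq0$.

\smallskip
In both cases \eqref{eq:tD} gives $t_i=1$. This proves Proposition \ref{prop:rigid} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{CLW21}

\bibitem[AV22]{AV22}
A.~Appel and B.~Vlaar, \emph{Universal K-matrices for quantum Kac-Moody algebras}, Represent. Theory \textbf{26} (2022), 764--824.

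\bibitem[AV24]{AV24}
\bysame, \emph{Tensor K-matrices for quantum symmetric pairs}, {\ttfamily arXiv:2402.16676} (2024).

\bibitem[BK15]{BK15}
M.~Balagovi\'c and S.~Kolb, \emph{The bar involution for quantum symmetric pairs}, Represent. Theory \textbf{19} (2015), 186--210, {\ttfamily arXiv:1409.5074}.

\bibitem[BW18a]{BW18a}
H.~Bao and W.~Wang, \emph{A new approach to Kazhdan-Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BW18b]{BW18b}
\bysame, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018), 1099--1177.

\bibitem[BW21]{BW21}
\bysame, \emph{Canonical bases arising from quantum symmetric pairs of Kac-Moody type}, Compos. Math. \textbf{157} (2021), 1507--1537, {\ttfamily arXiv:1811.09848}.

\bibitem[CLW21]{CLW21}
X.~Chen, M.~Lu, and W.~Wang, \emph{A Serre presentation for the $\imath$quantum groups}, Transform. Groups \textbf{26} (2021), 827--857.

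\bibitem[dC19]{dC19}
H.~De Clercq, \emph{Defining relations for quantum symmetric pair coideals of Kac-Moody type}, {\ttfamily arXiv:1912.05368} (2019).

\bibitem[ES18]{ES18}
M.~Ehrig and C.~Stroppel, \emph{Nazarov-Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. \textbf{331} (2018), 58--142.

\bibitem[Jan96]{Jan96}
J.C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math., vol.~6, Amer. Math. Soc., Providence, RI, 1996.

\bibitem[Kol14]{Kol14}
S.~Kolb, \emph{Quantum symmetric Kac-Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[Kol22]{Kol22}
\bysame, \emph{The bar involution for quantum symmetric pairs -- hidden in plain sight}, Contemp. Math., vol.~780, Amer. Math. Soc., 2022, {\ttfamily arXiv:2104.06120}.

\bibitem[KY21]{KY21}
S.~Kolb and M.~Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, Forum Math. Sigma \textbf{9} (2021), {\ttfamily arXiv:2104.05625}.

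\bibitem[KY26]{KY26}
\bysame, \emph{Short star products for quantum symmetric pairs and applications}, preprint, {\ttfamily arXiv:2603.06132} (2026).

\bibitem[Let99]{Let99}
G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Lus94]{Lus94}
G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1994.

\bibitem[Wat21]{Wat21}
H.~Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, J. Algebra \textbf{578} (2021), 241--302, {\ttfamily arXiv:1912.11157}.

\end{thebibliography}
\end{document}
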